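\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{The Complexity of High-Accuracy List-Decodable Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study list-decodable estimation of the mean of $N(\theta,I_d)$ when a fraction $\alpha$ of the data is genuine and the target error $\epsilon$ is arbitrarily small. Write $m=\log^2(1/\alpha)/\epsilon^2$. Chen, Compton, Kane and Li showed that a list of $2^{O(m)}$ candidates suffices. Their algorithm needs $d^{O(m)}+\exp\exp(\widetilde O(m))$ samples and time.

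We remove the doubly exponential term. Our algorithm returns $2^{O(m)}$ candidates using $d^{O(m)}\poly(1/\epsilon)$ samples and time, for every $\alpha\in(0,1)$. For constant $\epsilon$, the dependence on $1/\alpha$ falls from super-exponential to quasi-polynomial.

We also show that Statistical Query (SQ) algorithms need exponentially many queries or tolerance $d^{-\Omega(m)}$, even if they may return exponentially long lists. The list size is therefore optimal, and the complexity is optimal within the SQ framework, up to constant factors in the exponents.
\end{abstract}

\section{Introduction}

The mean of $N(\theta,I_d)$ can be estimated to any accuracy $\epsilon$ from $O(d/\epsilon^2)$ clean observations. Suppose instead that
\begin{equation}\label{eq:model}
X_1,\dots,X_n\overset{iid}{\sim}P=\alpha N(\theta,I_d)+(1-\alpha)Q,
\end{equation}
where $Q$ is arbitrary \cite{Hub64}. Then $\theta$ is not identifiable. For $\alpha$ near one, the best possible error is of order $1-\alpha$, and it is attainable in polynomial time \cite{DKKLMS18}. For $\alpha\le1/2$, no single estimate has bounded error, and one asks for a short list with an entry close to $\theta$ \cite{BBV08,CSV17}. When $\alpha$ is small and the list has $O(1/\alpha)$ entries, the best error is of order $\sqrt{\log(1/\alpha)}$, and quasi-polynomial time suffices to reach it \cite{DKS18,KSS18}.

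Chen, Compton, Kane and Li \cite{CCKL25} found that a longer list buys any desired accuracy, with no dependence of its length on the dimension. With
\[
m=\frac{\log^2(1/\alpha)}{\epsilon^2},
\]
they proved that $2^{O(m)}$ candidates suffice for error $\epsilon$. They also gave an algorithm with sample and time complexity
\begin{equation}\label{eq:old}
d^{O(m)}+\exp\exp\big(\widetilde O(m)\big).
\end{equation}
The second term is exponential in the length of the output, and for constant $\epsilon$ it exceeds $\exp(\poly(1/\alpha))$. This leaves open what high accuracy really costs: are both terms of \eqref{eq:old} necessary?

We show that the second term can be removed and that, for SQ algorithms, the first cannot. Our main result, Theorem~\ref{thm:main}, produces a list of size $2^{O(m)}$ with sample and time complexity
\begin{equation}\label{eq:new}
d^{O(m)}\poly(1/\epsilon).
\end{equation}
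For $\alpha\le1/2$, the second factor is absorbed by the first. In particular, constant error is achievable in time $d^{O(\log^2(1/\alpha))}$. The theorem holds for all $\alpha\in(0,1)$. When $\alpha$ is near one, it says that the error barrier $1-\alpha$ can be beaten by any constant factor, in polynomial time, with a list of constant size. Theorem~\ref{thm:sq} shows that no SQ algorithm improves the order of the exponent in \eqref{eq:new} once $d\ge m^3$.

Our starting point is the moment-matching method that Diakonikolas, Gao, Kane and Luo \cite{DGKL26} developed for adaptive confidence sets. They observe that a Gaussian component at distance $r$ from a pilot estimate inflates the $\ell$th moment, in the direction of the displacement, by a factor $e^{\Omega(r\sqrt\ell)}$. A convex program over moments of degree $\ell$ can then \emph{certify} the error of the pilot. They also show that a polynomial correction of the density hides the displacement from moments of lower degree. We use the first observation to \emph{move} the pilot, and the second for our lower bound.

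The obstacle is that outliers can inflate moments too, so a large moment does not point towards $\theta$. We make the unknown direction the variable of the convex program, and we divide the test polynomial by its average under the current solution. After this division every data point contributes at most one, while the Gaussian component still gains the inflation factor. A solution that is spread over many directions is therefore refuted. A solution that is not spread defines a seminorm. The gradient of this seminorm at a random point has constant correlation with the true displacement, with a probability that does not depend on $d$. Repeating this step on geometrically decreasing scales generates the list, and no subspace is searched exhaustively.

\subsection{Related Work}

\paragraph{List-Decodable Estimation.}
The closest work is \cite{CCKL25}, to which the high-accuracy problem, the bound $2^{O(m)}$ on the list size, and the application to semi-verified estimation are due. Our proof does not use their results. Most other work on list-decodable mean estimation keeps the list size near $1/\alpha$ \cite{CSV17,DKS18,KSS18}. Our pruning step is a variant of the list reduction in \cite{DKS18}.

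\paragraph{Convex Relaxations and Rounding.}
Minimizing a norm over pseudo-distributions, so that the solution correlates with every valid answer, is an idea from list-decodable regression \cite{KKK19,RY20}. Rounding a moment tensor by contraction with Gaussian vectors goes back to work on tensor decomposition \cite{BKS15}. Adding a constraint only when rounding fails is the round-or-cut method \cite{CFLP00}. Random walks whose individual steps cannot be verified were used to learn halfspaces in \cite{DKKTZ22,DRZ24}. The main new ingredient here is the normalized moment test of Proposition~\ref{prop:test}.

\paragraph{Statistical--Computational Tradeoffs.}
Our lower bound follows the hidden-direction framework of \cite{DKS17}, with a hard instance adapted from \cite{DGKL26} to cover every $\alpha$. Related tradeoffs are known for realizable contamination \cite{DKP26,VPHK26}, and the SQ bound of \cite{DKP26} has the same exponent as ours up to logarithmic factors. In that model the data density is bounded by the Gaussian from both sides, so a single estimate suffices.

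\subsection{Paper Organization}

Section~\ref{sec:info} sets up the problem and records the limit on the list size. Section~\ref{sec:sq} gives the SQ lower bound, and Section~\ref{sec:alg} gives the algorithm. The proofs are in the Appendix.

\subsection{Notation}

We write $\gamma=N(0,I_d)$, and $\phi,\Phi$ for the density and distribution function of $N(0,1)$. The Euclidean norm of a vector or tensor is $\|\cdot\|$. For measures, $P\ge\alpha P'$ means $P(S)\ge\alpha P'(S)$ for all measurable $S$. Logarithms are natural, and $c,C$ denote positive universal constants, which we do not optimize. Running time counts arithmetic operations on real numbers.

We use Gaussian concentration in the following form \cite{BLM13}. If $F$ is $a$-Lipschitz, then
\begin{equation}\label{eq:conc}
\gamma(|F-\mathrm{med}\,F|\ge s)\le2e^{-s^2/(2a^2)},\qquad
\E_\gamma e^{s(F-\E_\gamma F)}\le e^{s^2a^2/2}\qquad(s>0).
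\end{equation}

\section{Information-Theoretic Limit}\label{sec:info}

\subsection{Problem Setup}

Throughout, $d\ge2$, $\alpha\in(0,1)$, and
\[
\lambda=\log(1/\alpha),\qquad \epsilon_0=\min\{\lambda,\sqrt\lambda\},\qquad 0<\epsilon\le\epsilon_0,\qquad m=\lambda^2/\epsilon^2 .
\]
Thus $m\ge\max\{1,\lambda\}$. The quantity $\epsilon_0$ is the order of the classical error in both regimes described in the introduction.

\begin{Definition}
A collection of $n$ points is an \emph{$\alpha$-pure sample} if $\lceil\alpha n\rceil$ of them, at unknown positions, are independent draws from $N(\theta,I_d)$. The others are arbitrary and may depend on these draws. An \emph{$(L,\epsilon)$-decoder} outputs at most $L$ points such that, for every $\theta$ and every choice of outliers, one of them is within distance $\epsilon$ of $\theta$ with probability at least $0.9$.
\end{Definition}

We prove the upper bound for $\alpha$-pure samples and the lower bounds for the weaker adversary \eqref{eq:model}. By Chebyshev's inequality, a sample of size $n\ge100/(\alpha(1-\alpha))$ from \eqref{eq:model} is $\alpha^2$-pure with probability $0.99$. Passing from $\alpha$ to $\alpha^2$ only multiplies $m$ by four.

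The covariance must be known. Indeed, $\gamma\ge\frac12N(u/2,\,I_d-uu^\top/2)$ for every unit vector $u$. With unknown covariance and $\alpha=1/2$, error $1/4$ therefore requires $2^{\Omega(d)}$ candidates.

\subsection{Lower Bound}

The following volume bound is included for completeness, with no claim of novelty.

\begin{Proposition}\label{prop:size}
Let $\epsilon\le\epsilon_0/2$. Whatever its sample size, an $(L,\epsilon)$-decoder for \eqref{eq:model} has $L\ge0.9\cdot2^{\min\{d,\lfloor m/16\rfloor\}}$.
\end{Proposition}

\section{Computational Lower Bounds}\label{sec:sq}

\subsection{SQ Lower Bound for List Decoding}

An SQ algorithm with tolerance $\tau$ sees no samples \cite{Kea98,FGRVX17}. It adaptively submits functions $f:\R^d\to[-1,1]$, and for each one it receives a number within $\tau$ of $\E_Pf$. It must succeed for all such answers.

\begin{Theorem}\label{thm:sq}
There is a universal constant $c>0$ such that the following holds whenever $\epsilon\le c\epsilon_0$ and $d\ge m^3$. An SQ algorithm that is a $(2^{d^{1/3}},\epsilon)$-decoder for \eqref{eq:model} must make more than $2^{d^{1/3}}$ queries or use tolerance $\tau<d^{-m/1000}$.
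\end{Theorem}

\subsection{The Hard Instance}

The hard distributions are standard Gaussian except along one hidden direction, where they have the density below.

\begin{Lemma}\label{lem:hard}
If $\epsilon\le c\epsilon_0$ with $c$ small enough, there is a probability density $A$ on $\R$ such that
\begin{enumerate}
\item[(i)] $A(y)\ge\alpha\phi(y-2\epsilon)$ for all $y$;
\item[(ii)] $A$ and $\phi$ have the same first $\lfloor m/100\rfloor$ moments;
\item[(iii)] $\int(A-\phi)^2/\phi\le1$.
\end{enumerate}
\end{Lemma}

The function $\alpha\phi(y-2\epsilon)$ exceeds $\phi(y)$ only for $y>\sqrt m/2$. We add this excess to $\phi$. As in \cite{DGKL26}, we then cancel its moments by a polynomial on a shorter interval.

\section{A Normalized Moment Algorithm}\label{sec:alg}

\subsection{Population-Level Analysis}\label{sec:pop}

Place the pilot estimate at the origin, and fix a scale $\varrho\in(0,\epsilon_0]$. Suppose we can compute expectations under a distribution $R\ge\alpha N(\rho u,I_d)$, where $u$ is an unknown unit vector and $\varrho/2\le\rho\le\varrho$. The goal is a direction that correlates with $u$.

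Let $C_0\ge480^2$ be a sufficiently large universal constant. Let $\ell=\ell(\varrho)$ be the smallest even integer that is at least $C_0\lambda^2/\varrho^2$, so that $\ell\ge C_0\max\{1,\lambda\}$. Set
\[
\delta=\frac1{40},\qquad \xi=\frac{\delta^2}4,\qquad \Gamma=e^{12\lambda},\qquad
q_v(y)=\left(\frac{1+\ip vy/\sqrt\ell}{1.2}\right)^{\ell}.
\]

\begin{Definition}
A \emph{pseudo-expectation} is a linear functional $\pE$ on the polynomials of degree at most $\ell$ in $v\in\R^d$, such that $\pE1=1$, $\pE p^2\ge0$ when $\deg p\le\ell/2$, and $\pE[(\|v\|^2-1)p]=0$ when $\deg p\le\ell-2$. We write $M_j=\pE v^{\otimes j}$ and $\sigma(\pE)=\|M_\ell\|^{1/\ell}$.
\end{Definition}

Evaluation at a unit vector $u$ is a pseudo-expectation, which we denote by $\E_u$. It has $\sigma=1$. A small value of $\sigma$ means that $\pE$ is spread over many directions.

\begin{Lemma}\label{lem:basic}
Every pseudo-expectation has the following properties.
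\begin{enumerate}
\item[(i)] $\|M_j\|\le1$ for $0\le j\le\ell$.
\item[(ii)] The map $a\mapsto(\pE a^\ell)^{1/\ell}$ is a seminorm on the affine functions of $v$.
\item[(iii)] $(\pE\ip vy^\ell)^{1/\ell}\le\sigma(\pE)\|y\|$ for all $y\in\R^d$.
\item[(iv)] $\E_{y\sim\gamma}\pE\,p(\ip vy)=\E_{Z\sim N(0,1)}p(Z)$ for every univariate polynomial $p$ of degree at most $\ell$.
\end{enumerate}
\end{Lemma}

Given $\pE$, define three nonnegative functions on $\R^d$:
\[
\bar q(y)=\pE q_v(y),\qquad
\psi(y)=\frac{\ind\{\|y\|\le4\sqrt d\}}{\max\{1,\bar q(y)\}},\qquad
\chi(y)=1-\psi(y)\bar q(y).
\]
Both $\psi$ and $\chi$ take values in $[0,1]$. The test function for the direction $v$ is $\chi+\psi q_v$. Its pseudo-expectation equals one at every point $y$, and this is what neutralizes the outliers. Consider the following polynomial in $v$:
\begin{equation}\label{eq:D}
D(v)=\E_R[\chi+\psi q_v]-\alpha\,\E_\gamma[\chi+\Gamma\psi q_v]+\frac{\alpha(\Gamma-1)}4 .
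\end{equation}

\begin{Proposition}\label{prop:test}
Let $\pE$ be any pseudo-expectation.
\begin{enumerate}
\item[(a)] For every unit vector $u$ and every $\rho\in[\varrho/2,\varrho]$,
\[
\E_{N(\rho u,I_d)}[\chi+\psi q_u]\ge\E_\gamma[\chi+\Gamma\psi q_u]-\frac{\Gamma-1}4 .
\]
In particular, $D(u)\ge0$ whenever $R\ge\alpha N(\rho u,I_d)$.
\item[(b)] If $\sigma(\pE)\le\delta$, then $\pE D\le-\lambda$ for every distribution $R$.
\end{enumerate}
\end{Proposition}

So each spread pseudo-expectation supplies a linear inequality that it violates and that the true direction satisfies. We minimize $\|M_\ell\|$ subject to the inequalities collected so far, and continue until the minimizer has $\sigma>\delta$. First-order optimality then gives $\ip{M_\ell}{u^{\otimes\ell}}\ge\|M_\ell\|^2>\delta^{2\ell}$. This correlation is exponentially small in $\ell$, but it suffices for rounding.

\begin{Lemma}\label{lem:round}
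Suppose $u$ is a unit vector and $\ip{M_\ell}{u^{\otimes\ell}}\ge\delta^{2\ell}/2$. Draw $g\sim\gamma$, and let $w$ be the unit vector in the direction of $\pE[\ip vg^{\ell-1}v]$, with $w=0$ if this vector vanishes. Then $\ip wu\ge\xi$ with probability at least $e^{-C\ell}$.
\end{Lemma}

\subsection{Finite-Sample Algorithm and Theoretical Guarantees}\label{sec:finite}

Let $P_n$ be the empirical distribution of the data, and put
\[
\ell_*=\ell(\epsilon),\qquad K=\lceil3/\alpha\rceil,\qquad \zeta=\min\{1,\lambda\}\,d^{-\ell_*}.
\]
Let $\mathcal S$ consist of all unions, and all intersections, of at most $K$ sets of the form $\{p\ge0\}$ or $\{p>0\}$ with $\deg p\le\ell_*$. The only property of the data that we use is
\begin{equation}\label{eq:reg}
P_n(S)\ge\alpha N(\theta,I_d)(S)-\zeta\qquad\text{for all }S\in\mathcal S.
\end{equation}

\begin{Lemma}\label{lem:reg}
For a suitable $n=d^{O(m)}\poly(1/\epsilon)$, an $\alpha$-pure sample of size $n$ satisfies \eqref{eq:reg} with probability at least $0.99$.
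\end{Lemma}

To guarantee fast termination, we add a small multiple of the lower moments to the objective. Identify $\pE$ with $(M_0,\dots,M_\ell)$, and use the Euclidean norm
\[
\|\pE\|_\omega^2=\|M_\ell\|^2+\omega\sum_{j<\ell}\|M_j\|^2,\qquad \omega=\frac{\delta^{2\ell}}{8\ell}.
\]
The parameters $J$, $n'$ and $1/\eta$ below are $\poly(d^\ell,1/\lambda)$. Their values are given in Appendix~\ref{app:step}.

\medskip
\noindent\textbf{Algorithm 1: $\mathrm{Step}(\mu,r)$.}
\begin{enumerate}
\item Set $\varrho=\min\{r,\epsilon_0\}$, $s=r/\varrho$ and $\ell=\ell(\varrho)$. Let $R$ be the law of
\[
Y=(X-\mu)/s+\sqrt{1-s^{-2}}\,G,\qquad X\sim P_n,\quad G\sim\gamma\quad\text{independent}.
\]
\item Start with no constraints, and repeat at most $J$ times:
\begin{enumerate}
\item Compute a pseudo-expectation $\pE$ within $\|\cdot\|_\omega$-distance $\eta$ of the minimum-norm pseudo-expectation that satisfies the constraints.
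\item If $\sigma(\pE)>\delta$, draw $w$ as in Lemma~\ref{lem:round} and return $\mu+(\xi r/2)w$.
\item Otherwise, estimate \eqref{eq:D} by $\widehat D$, using $n'$ fresh draws from each of $R$ and $\gamma$. Require all later solutions $\pE'$ to satisfy $\pE'\widehat D\ge-\lambda/2$.
\end{enumerate}
\item If the solver fails or the loop ends, return $\mu$.
\end{enumerate}

The noise in the first line reduces a large displacement to the scale $\epsilon_0$ while keeping the covariance equal to $I_d$. Let $\kappa=\sqrt{1-\xi^2/4}$.

\begin{Proposition}\label{prop:step}
Assume \eqref{eq:reg}, and let $r\ge\epsilon$. Then $\mathrm{Step}(\mu,r)$ runs in time $\poly(d^\ell,1/\lambda)$. If $\|\mu-\theta\|\le r$, its output is within distance $\kappa r$ of $\theta$ with probability at least $e^{-C\ell}$.
\end{Proposition}

We write $\mathrm{Walk}(\mu,r,r')$ for the procedure that repeats $\mu\leftarrow\mathrm{Step}(\mu,r)$, $r\leftarrow\kappa r$ as long as $r>r'$, and then returns $\mu$. A walk that starts from a data point must cross a number of scales that grows with $d$. We remove the effect of this on the list size by pruning once, at the scale $\epsilon_0$.

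\begin{Lemma}\label{lem:prune}
Assume \eqref{eq:reg}. Given a finite list with an entry within $\epsilon_0$ of $\theta$, one can find in polynomial time a sublist of at most $K$ points with an entry within $51\epsilon_0$ of $\theta$.
\end{Lemma}

\noindent\textbf{Algorithm 2: High-Accuracy List Decoder.}
\begin{enumerate}
\item Run $\mathrm{Walk}(X,2\sqrt d,\epsilon_0)$ independently $d^{O(m)}\poly(1/\epsilon)$ times, each time with a new $X\sim P_n$.
\item Prune the outputs by Lemma~\ref{lem:prune}.
\item From each remaining point $\mu$, run $\mathrm{Walk}(\mu,51\epsilon_0,\epsilon)$ independently $2^{O(m)}$ times. Return all the outputs.
\end{enumerate}

\begin{Theorem}\label{thm:main}
Let $d\ge2$, $\alpha\in(0,1)$ and $0<\epsilon\le\epsilon_0$, and let $m=\log^2(1/\alpha)/\epsilon^2$. Given an $\alpha$-pure sample of size $n=d^{O(m)}\poly(1/\epsilon)$, Algorithm~2 runs in time $d^{O(m)}\poly(1/\epsilon)$ and returns $2^{O(m)}$ points. With probability at least $0.97$, one of them is within distance $\epsilon$ of $\theta$.
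\end{Theorem}

Except for the choice of starting points, the algorithm uses the data only through expectations of bounded functions. If $\|\theta\|\le2\sqrt d$, as in our hard instances, it can start from the origin and is then an SQ algorithm. Theorems~\ref{thm:sq} and~\ref{thm:main} thus determine the order of the exponent of $d$ in that model.

A few trusted observations turn the list into a single estimate. This is the semi-verified setting of \cite{CSV17,CCKL25}.

\begin{Corollary}\label{cor:semi}
Given an $\alpha$-pure sample of size $d^{O(m)}\poly(1/\epsilon)$ and $O(\log^2(1/\alpha)/\epsilon^4)$ independent clean observations, one can estimate $\theta$ to error $\epsilon$ with probability at least $0.9$, in time $d^{O(m)}\poly(1/\epsilon)$.
\end{Corollary}

\appendix

\section{Proofs in Section \ref{sec:info}}

\subsection{Proof of Proposition \ref{prop:size}}

Let $k=\min\{d,\lfloor m/16\rfloor\}$. We may assume $k\ge1$. Let $\Theta$ be the ball of radius $2\epsilon$ in the span of the first $k$ coordinates, and let $\phi_\theta$ be the density of $N(\theta,I_d)$. With $g\sim N(0,I_k)$, the bound \eqref{eq:conc} gives
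\[
\int\sup_{\theta\in\Theta}\phi_\theta\le\E e^{2\epsilon\|g\|}\le e^{2\epsilon\sqrt k+2\epsilon^2}\le e^{\lambda}.
\]
So the distribution $P$ with density proportional to $\sup_{\theta\in\Theta}\phi_\theta$ has the form \eqref{eq:model} for every $\theta\in\Theta$. Run the decoder on samples from $P$, and draw $\theta$ uniformly from $\Theta$, independently. A ball of radius $\epsilon$ covers at most a fraction $2^{-k}$ of $\Theta$. Hence $0.9\le L2^{-k}$. \qed

\section{Proofs in Section \ref{sec:sq}}

\subsection{Proof of Lemma \ref{lem:hard}}

Put $r=2\epsilon$, $t=\lambda/r=\sqrt m/2$, $b=t/4$ and $k=\lfloor m/100\rfloor$. For small $c$, the number $m\ge c^{-2}$ is large, and we have $r\le t/8$ and $k+1\le t^2/24$. Define
\[
h(y)=\big(\alpha\phi(y-r)-\phi(y)\big)_+ .
\]
Since $\alpha\phi(y-r)/\phi(y)=e^{ry-r^2/2-\lambda}$, the function $h$ vanishes for $y\le t$. For $y>t$, the inequality $1-e^{-x}\le x$ and the bound $y-r\ge7y/8$ give
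\begin{equation}\label{eq:h}
h(y)\le\alpha\,ry\,\phi(y-r)\le\alpha\lambda\,\frac yt\,e^{-3y^2/8}.
\end{equation}

Let $\mathsf L_j$ be the Legendre polynomials. They are orthogonal on $[-1,1]$, with $\int_{-1}^1\mathsf L_j^2=2/(2j+1)$. They satisfy $|\mathsf L_j(x)|\le1$ for $|x|\le1$ and $|\mathsf L_j(x)|\le(2|x|)^j$ for $|x|\ge1$ \cite{Sze39}. Set
\[
p(x)=\sum_{j=0}^k\frac{2j+1}{2b}\,\mathsf L_j(x/b)\int\mathsf L_j(y/b)h(y)\,dy,
\qquad A=\phi+h-p\,\ind_{[-b,b]}.
\]
By orthogonality, $p\ind_{[-b,b]}$ and $h$ have the same moments of orders $0,\dots,k$. This gives $\int A=1$ and (ii).

For $y\ge t$ we have $\log(8y/t)\le3y^2/t^2$, and so $(8y/t)^{k+1}\le e^{y^2/8}$. By \eqref{eq:h},
\[
\sup_{[-b,b]}|p|\le\alpha\lambda(k+1)^2\int_t^\infty e^{-y^2/4}\,dy\le\alpha\lambda(k+1)^2e^{-t^2/4}\le\frac{\alpha\lambda}2\,\phi(b).
\]
The last step holds for large $t$, because $\phi(b)=e^{-t^2/32}/\sqrt{2\pi}$.

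Outside $[-b,b]$, we have $A(y)=\max\{\phi(y),\alpha\phi(y-r)\}$. On $[-b,b]$, we have $ry\le\lambda/4$, and so
\[
\phi(y)-\alpha\phi(y-r)\ge(1-e^{-3\lambda/4})\phi(y)\ge\tfrac34\alpha\lambda\,\phi(y)\ge|p(y)|.
\]
This proves (i), and in particular $A\ge0$. Finally, $\alpha\lambda\le1$, so for large $t$,
\[
\int\frac{(A-\phi)^2}\phi\le\sqrt{2\pi}\int_t^\infty\frac{y^2}{t^2}\,e^{-y^2/4}\,dy+\frac14\le1 .
\]
This proves (iii). \qed

\subsection{Proof of Theorem \ref{thm:sq}}

We use the standard correlation argument of \cite{FGRVX17,DKS17}. For small $c$, both $m$ and $d\ge m^3$ are large. For a unit vector $u$, let $P_u$ have density $A(\ip ux)/\phi(\ip ux)$ with respect to $\gamma$. By Lemma~\ref{lem:hard}(i), $P_u$ has the form \eqref{eq:model} with $\theta=2\epsilon u$.

Let $H_j$ be the orthonormal Hermite polynomials, and let $k=\lfloor m/100\rfloor$. Parts (ii) and (iii) of the lemma give
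\[
h_u(x):=\frac{dP_u}{d\gamma}(x)-1=\sum_{j>k}a_jH_j(\ip ux),\qquad\sum_ja_j^2\le1 .
\]
Therefore $|\E_\gamma h_uh_{u'}|=|\sum_{j>k}a_j^2\ip u{u'}^j|\le|\ip u{u'}|^{k+1}$.

Two random unit vectors satisfy $|\ip u{u'}|>d^{-1/4}$ with probability at most $2e^{-\sqrt d/2}$. So there is a set $U$ of $\lfloor e^{\sqrt d/5}\rfloor$ unit vectors whose pairwise inner products are at most $d^{-1/4}$ in absolute value.

Let $\tau=d^{-m/1000}$. Fix a query $f$, and suppose that $W=\{u\in U:\E_\gamma fh_u>\tau\}$ is nonempty. By the Cauchy--Schwarz inequality,
\[
\tau^2\le\E_\gamma\Big(\frac1{|W|}\sum_{u\in W}h_u\Big)^2\le\frac1{|W|}+d^{-m/400}\le\frac1{|W|}+\frac{\tau^2}2 .
\]
Applying this to $f$ and $-f$, we see that at most $4/\tau^2$ vectors $u\in U$ have $|\E_{P_u}f-\E_\gamma f|>\tau$.

Consider an algorithm with tolerance at least $\tau$ and at most $2^{d^{1/3}}$ queries and outputs. Let the oracle answer $\E_\gamma f$ whenever that answer is valid, and answer truthfully otherwise. Fix the randomness of the algorithm, and consider the run in which every answer is $\E_\gamma f$. This is the actual run for all but $2^{d^{1/3}}\cdot4/\tau^2$ vectors $u\in U$.

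The points $2\epsilon u$, $u\in U$, are more than $2\epsilon$ apart. So each output of that run is within $\epsilon$ of at most one of them. For uniform $u\in U$, the success probability is therefore at most
\[
2^{d^{1/3}}\big(4d^{m/500}+1\big)/|U|<1/2,
\]
since $m\le d^{1/3}$ and $d$ is large. \qed

\section{Proofs in Section \ref{sec:pop}}

\subsection{Proof of Lemma \ref{lem:basic}}

For (i), write $j=j_1+j_2$ with $j_1,j_2\le\ell/2$. If $v^I$ and $v^{I'}$ are entries of $v^{\otimes j_1}$ and $v^{\otimes j_2}$, then positivity gives $(\pE v^Iv^{I'})^2\le\pE(v^I)^2\,\pE(v^{I'})^2$. Summing over $I,I'$ gives $\|M_j\|^2\le\pE\|v\|^{2j_1}\,\pE\|v\|^{2j_2}=1$.

For (ii), let $a,a'$ be affine in $v$. Then
\[
\frac{d^2}{ds^2}\pE(a+sa')^\ell=\ell(\ell-1)\,\pE\Big[\big((a+sa')^{\ell/2-1}a'\big)^2\Big]\ge0 .
\]
So $a\mapsto\pE a^\ell$ is convex. It is also nonnegative, even and homogeneous of degree $\ell$. Its $\ell$th root is thus the gauge of a symmetric convex set, which is a seminorm.

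Part (iii) is the inequality $\ip{M_\ell}{y^{\otimes\ell}}\le\|M_\ell\|\|y\|^\ell$. For (iv), note that $\E_{y\sim\gamma}p(\ip vy)$ is a polynomial in $\|v\|^2$. Its pseudo-expectation equals its value at $\|v\|^2=1$. \qed

\subsection{Proof of Proposition \ref{prop:test}}

\noindent\textbf{Part (a).} Put $z=\ip uy$ and $b=\sqrt\ell/10$. The density of $N(\rho u,I_d)$ with respect to $\gamma$ is $\Lambda=e^{\rho z-\rho^2/2}$. We have $\rho\le\lambda$. Also $\rho^2\le\lambda\le\ell/C_0$, so $\rho\le b$.

If $z\ge b$, then
\[
\log\Lambda\ge\frac{\rho b}2\ge\frac{\varrho\sqrt\ell}{40}\ge\frac{\sqrt{C_0}\,\lambda}{40}\ge12\lambda,
\]
and so $\Lambda\ge\Gamma$. For every $z$, we have $\Lambda\ge1+\rho z-\rho^2/2\ge1-\lambda(b+|z|)$. Since $\lambda\le\Gamma-1$, these two bounds give
\begin{equation}\label{eq:LR}
\Lambda\ge\Gamma-(\Gamma-1)(1+b+|z|)\,\ind\{z<b\}.
\end{equation}

For $z<b$, we have $|1+z/\sqrt\ell|\le\max\{1.1,|z|/\sqrt\ell\}$. Moreover, $\E_\gamma z^{2\ell}=(2\ell-1)!!\le\ell^\ell$ by the AM--GM inequality. The Cauchy--Schwarz inequality now yields
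\[
\E_\gamma\big[q_u\,(1+b+|z|)\,\ind\{z<b\}\big]\le(2+b)\,\frac{1.1^\ell+1}{1.2^\ell}\le\frac18,
\]
because $\ell\ge C_0$ is large. Multiply \eqref{eq:LR} by $\psi q_u\ge0$, integrate, and use $\psi\le1$. We obtain
\[
\E_{N(\rho u,I_d)}[\psi q_u]\ge\Gamma\,\E_\gamma[\psi q_u]-\frac{\Gamma-1}8 .
\]
The total variation distance between $N(\rho u,I_d)$ and $\gamma$ is at most $\rho/2\le(\Gamma-1)/8$. As $0\le\chi\le1$, it follows that $\E_{N(\rho u,I_d)}\chi\ge\E_\gamma\chi-(\Gamma-1)/8$. Adding the last two inequalities proves the bound in (a). The claim $D(u)\ge0$ follows because $\chi+\psi q_u\ge0$.

\medskip
\noindent\textbf{Part (b).} Define
\[
F(y)=\Big(\pE\big(1+\ip vy/\sqrt\ell\big)^\ell\Big)^{1/\ell},\qquad\text{so that}\qquad\bar q=(F/1.2)^\ell .
\]
By Lemma~\ref{lem:basic}(ii) and (iii), $F$ is Lipschitz with constant $\delta/\sqrt\ell$. Integrating the tail bound in \eqref{eq:conc} gives
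\[
\E_\gamma|F-\mathrm{med}\,F|^\ell\le2\,(2\delta^2/\ell)^{\ell/2}\,(\ell/2)!\le(2\delta)^\ell .
\]
By Lemma~\ref{lem:basic}(iv), for large $\ell$,
\[
(\E_\gamma F^\ell)^{1/\ell}=\big(\E(1+Z/\sqrt\ell)^\ell\big)^{1/\ell}\ge1.5\,\Phi(-\sqrt\ell/2)^{1/\ell}\ge1.5\,e^{-1/6}>1.26 .
\]
Minkowski's inequality gives $\mathrm{med}\,F\ge1.26-2\delta>1.2$. Thus $\gamma(\bar q\ge1)\ge1/2$. Markov's inequality gives $\gamma(\|y\|>4\sqrt d)\le1/16$. Together these imply $\E_\gamma[\psi\bar q]\ge7/16$.

Now apply $\pE$ to \eqref{eq:D}, and use the identity $\chi+\psi\bar q=1$:
\[
\pE D=1-\alpha\Big(1+(\Gamma-1)\big(\E_\gamma[\psi\bar q]-\tfrac14\big)\Big)
\le1-\alpha\Big(1+\tfrac3{16}(\Gamma-1)\Big).
\]
By concavity, $1+\frac3{16}(\Gamma-1)\ge\Gamma^{3/16}\ge e^{2\lambda}$. Hence $\pE D\le1-e^\lambda\le-\lambda$. \qed

\subsection{Proof of Lemma \ref{lem:round}}

Let $N(y)=(\pE\ip vy^\ell)^{1/\ell}$. By Lemma~\ref{lem:basic}, $N$ is a $1$-Lipschitz seminorm, and $\E N(g)\le((\ell-1)!!)^{1/\ell}\le\sqrt\ell$. The hypothesis gives $N(u)\ge\delta^2/2=2\xi$.

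Write $g=zu+g_\perp$ with $z=\ip gu$. Then $z$ and $g_\perp$ are independent, and $\E N(g_\perp)\le\E N(g)$ by Jensen's inequality. So the event
\[
z\ge4\sqrt\ell/\xi\qquad\text{and}\qquad N(g_\perp)\le2\sqrt\ell
\]
has probability at least $\frac12\Phi(-4\sqrt\ell/\xi)\ge e^{-C\ell}$.

On this event, $N(g)\ge zN(u)-N(g_\perp)>0$. Hence $N$ is differentiable at $g$, and $\nabla N(g)$ is a positive multiple of $\pE[\ip vg^{\ell-1}v]$. By convexity,
\[
z\ip{\nabla N(g)}u\ge N(g)-N(g_\perp)\ge zN(u)-2N(g_\perp)\ge2\xi z-4\sqrt\ell\ge\xi z .
\]
Since $\|\nabla N(g)\|\le1$, we conclude that $\ip wu\ge\xi$. \qed

\section{Proofs in Section \ref{sec:finite}}

\subsection{Proof of Lemma \ref{lem:reg}}

The polynomials of degree at most $\ell_*$ form a space of dimension at most $(d+1)^{\ell_*}$. So $\mathcal S$ has VC dimension $V=O((d+1)^{\ell_*}K\log K)$ \cite{BEHW89}. Suppose $\alpha n\ge CV/\zeta^2$. By the VC inequality \cite{BLM13}, with probability $0.99$ the empirical distribution of the genuine points is within $\zeta$ of $N(\theta,I_d)$ on every set in $\mathcal S$. The measure $P_n$ dominates $\alpha$ times this empirical distribution, which gives \eqref{eq:reg}. The required $n$ is $d^{O(m)}\poly(1/\epsilon)$, because $\ell_*=O(m)$, $1/\alpha\le e^m$ and $1/\lambda\le1/\epsilon$. \qed

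\subsection{Proof of Proposition \ref{prop:step}}\label{app:step}

\noindent\textbf{Parameters.} Set $H=4\Gamma d^{\ell/2}$, and
\[
\eta=\min\Big\{\frac{\delta^{2\ell}}8,\frac{\lambda\sqrt\omega}{8H}\Big\},\qquad
J=\Big\lfloor\frac{32H^2}{\lambda^2\omega}\Big\rfloor+1,\qquad
n'=\Big\lceil\Big(\frac{16(\ell+1)HJ}\lambda\Big)^2\Big\rceil .
\]
Since $\Gamma\le e^\ell$, the numbers $1/\eta$, $J$ and $n'$ are $\poly(d^\ell,1/\lambda)$. The solver is given a time budget of the same order, so the bound on the running time always holds.

The output is always within $\xi r/2$ of $\mu$. If $\|\theta-\mu\|<r/2$, it is therefore within $\kappa r$ of $\theta$. From now on, assume $r/2\le\|\theta-\mu\|\le r$. Write $(\theta-\mu)/s=\rho u$ with $\|u\|=1$. Then $\rho\in[\varrho/2,\varrho]$. Also $\varrho\ge\epsilon$, so $\ell\le\ell_*$.

\medskip
\noindent\textbf{Accuracy of the estimates.} For a polynomial $p(v)=\sum_{j\le\ell}\ip{p_j}{v^{\otimes j}}$ with symmetric coefficient tensors, let $|||p|||=\sum_j\|p_j\|$. For any two pseudo-expectations,
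\begin{equation}\label{eq:lip}
|\pE p|\le|||p|||,\qquad|\pE p-\pE'p|\le|||p|||\cdot\|\pE-\pE'\|_\omega/\sqrt\omega .
\end{equation}
If $\|y\|\le4\sqrt d$, the polynomial $v\mapsto q_v(y)$ has norm $((1+\|y\|/\sqrt\ell)/1.2)^\ell\le d^{\ell/2}$. So the unbiased estimate of $D$ from one draw of $R$ and one draw of $\gamma$ has norm at most $H$. The average $\widehat D$ of $n'$ such estimates therefore satisfies $|||\widehat D|||\le H$. A variance bound for each coefficient tensor gives $\E|||\widehat D-D|||\le(\ell+1)H/\sqrt{n'}$, conditionally on the past. By Markov's inequality and a union bound, with probability at least $1/2$,
\begin{equation}\label{eq:mc}
|||\widehat D-D|||\le\lambda/8\qquad\text{in every round.}
\end{equation}
We work on this event.

\medskip
\noindent\textbf{The true direction stays feasible.} For $a\in[0,1)$, the set $\{\chi>a\}$ is the union of $\{\|y\|^2>16d\}$ and $\{\bar q<1-a\}$. For $a\ge0$,
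\[
\{\psi q_u>a\}=\{\|y\|^2\le16d\}\cap\{q_u>a\}\cap\{q_u>a\bar q\}.
\]
For fixed $G$, the vector $Y$ is an affine function of $X$. So the preimages of these sets belong to $\mathcal S$.

We apply \eqref{eq:reg} to the preimages, integrate over $a$, and average over $G$. Recall that $\chi\le1$ and $\psi q_u\le d^{\ell/2}$, and note that $X\sim N(\theta,I_d)$ would give $Y\sim N(\rho u,I_d)$. We obtain
\[
\E_R[\chi+\psi q_u]\ge\alpha\,\E_{N(\rho u,I_d)}[\chi+\psi q_u]-\zeta(1+d^{\ell/2}).
\]
By Proposition~\ref{prop:test}(a), $D(u)\ge-\zeta(1+d^{\ell/2})\ge-\lambda/8$. By \eqref{eq:mc}, $\widehat D(u)\ge-\lambda/4$. Thus $\E_u$ satisfies every added constraint with slack at least $\lambda/4$.

This slack also ensures that the solver succeeds. The pseudo-expectations form a bounded convex set, described by linear equations and a semidefinite constraint of size $d^{O(\ell)}$. Integration against the uniform measure on the sphere is a relative interior point of this set. Mixing it with $\E_u$ shows that the feasible set contains a relative ball of radius $\exp(-\poly(d^\ell,1/\lambda))$. The ellipsoid method \cite{GLS88} therefore finds, in time $\poly(d^\ell,1/\lambda)$, a feasible point whose squared norm is within $\eta^2$ of the minimum. By strong convexity, this point is within $\eta$ of the minimizer.

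\medskip
\noindent\textbf{Termination.} Let $\pE^*_i$ be the exact minimizer in round $i$, and let $\pE_i$ be the computed point. Suppose $\sigma(\pE_i)\le\delta$. Proposition~\ref{prop:test}(b) and \eqref{eq:mc} give $\pE_i\widehat D\le-7\lambda/8$. By \eqref{eq:lip} and the choice of $\eta$, we get $\pE^*_i\widehat D\le-3\lambda/4$. On the other hand, $\pE^*_{i+1}\widehat D\ge-\lambda/2$. Using \eqref{eq:lip} again,
\[
\|\pE^*_{i+1}-\pE^*_i\|_\omega\ge\frac{\lambda\sqrt\omega}{4H}.
\]
The point $\pE^*_i$ has minimum norm in a convex set that contains $\pE^*_{i+1}$. Therefore
\[
\|\pE^*_{i+1}\|_\omega^2\ge\|\pE^*_i\|_\omega^2+\|\pE^*_{i+1}-\pE^*_i\|_\omega^2\ge\|\pE^*_i\|_\omega^2+\frac{\lambda^2\omega}{16H^2}.
\]
All squared norms are at most $2$, by Lemma~\ref{lem:basic}(i). So fewer than $J$ constraints are added, and the loop reaches a point $\pE$ with $\sigma(\pE)>\delta$.

\medskip
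\noindent\textbf{Progress.} Let $\pE^*$ be the exact minimizer in that round, with moments $M_j^*$. Then $\|M^*_\ell\|\ge\delta^\ell-\eta\ge0.9\,\delta^\ell$. Since $\E_u$ is feasible, first-order optimality gives
\[
\ip{M^*_\ell}{u^{\otimes\ell}}+\omega\sum_{j<\ell}\ip{M^*_j}{u^{\otimes j}}\ge\|\pE^*\|_\omega^2\ge0.81\,\delta^{2\ell}.
\]
Hence $\ip{M_\ell}{u^{\otimes\ell}}\ge0.81\,\delta^{2\ell}-\omega\ell-\eta\ge\delta^{2\ell}/2$. By Lemma~\ref{lem:round}, $\ip wu\ge\xi$ with probability at least $e^{-C\ell}$. In that case,
\[
\Big\|\theta-\mu-\frac{\xi r}2w\Big\|^2\le\|\theta-\mu\|^2-\xi^2r\|\theta-\mu\|+\frac{\xi^2r^2}4\le r^2-\frac{\xi^2r^2}4=\kappa^2r^2 .
\]
Enlarging $C$ absorbs the probability $1/2$ of \eqref{eq:mc}. \qed

\subsection{Proof of Lemma \ref{lem:prune}}

Put $t=25\epsilon_0$. Let $K_0=K$ if $\lambda\ge1/10$, and $K_0=2$ otherwise. Greedily choose a maximal subset of the list whose pairwise distances exceed $2t$. If it has fewer than $K_0$ points, output it. Otherwise, take $K_0$ of its points $\mu_1,\dots,\mu_{K_0}$, and form the sets
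\[
S_i=\big\{x:\ip{x-\mu_i}{\mu_j-\mu_i}\le t\|\mu_j-\mu_i\|\ \text{for all }j\ne i\big\}\in\mathcal S .
\]
These sets are disjoint, since a common point of $S_i$ and $S_j$ would force $\|\mu_i-\mu_j\|\le2t$. So some $i$ has $P_n(S_i)\le1/K_0$. Delete that $\mu_i$ from the list, and start again.

We claim that a point with $\|\mu_i-\theta\|\le\epsilon_0$ is never deleted. For such a point, $N(\theta,I_d)$ violates each inequality defining $S_i$ with probability at most $\Phi(-24\epsilon_0)$.

\emph{Case 1: $\lambda\ge1/10$.} Here $\epsilon_0^2\ge\lambda/10$ and $K\le4e^\lambda$. So
\[
K\Phi(-24\epsilon_0)\le4e^{\lambda-288\epsilon_0^2}\le4e^{-27.8\lambda}\le1/4 .
\]
Since $\zeta\le\alpha/4$, condition \eqref{eq:reg} gives $P_n(S_i)\ge\alpha/2>1/K_0$.

\emph{Case 2: $\lambda<1/10$.} Here $\epsilon_0=\lambda$. Concavity of $\Phi$ on $[0,2.4]$ gives $\Phi(24\lambda)\ge1/2+4\lambda$. So \eqref{eq:reg} gives
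\[
P_n(S_i)\ge(1-\lambda)(1/2+4\lambda)-\lambda>1/2=1/K_0 .
\]

This proves the claim. By maximality, the output contains a point within $2t+\epsilon_0=51\epsilon_0$ of $\theta$. Each round deletes a point, so the procedure runs in polynomial time. \qed

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma~\ref{lem:reg}, condition \eqref{eq:reg} holds with probability at least $0.99$. Fix data that satisfy it. All remaining randomness belongs to the algorithm, so Proposition~\ref{prop:step} applies to each step conditionally on the previous ones.

\emph{First stage.} The ball of radius $2\sqrt d$ around $\theta$ belongs to $\mathcal S$ and has $N(\theta,I_d)$-measure at least $3/4$. So $X\sim P_n$ lies in it with probability at least $\alpha/2$. The walk makes $O(\log(d/\min\{1,\epsilon_0\}))$ steps, each of degree $\ell(\epsilon_0)=O(\max\{1,\lambda\})$. It therefore ends within $\epsilon_0$ of $\theta$ with probability at least $d^{-O(\lambda)}$ if $\lambda\ge1$, and at least $(\lambda/d)^{O(1)}$ if $\lambda<1$. Recall that $\lambda\le m$ and $\lambda\ge\epsilon$. So $d^{O(m)}\poly(1/\epsilon)$ independent walks include a successful one with probability at least $0.99$.

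\emph{Pruning.} By Lemma~\ref{lem:prune}, at most $K\le4e^m$ points remain, and one of them is within $51\epsilon_0$ of $\theta$.

\emph{Last stage.} A walk from that point uses the radii $r_j=51\epsilon_0\kappa^j$ that exceed $\epsilon$. Since $\min\{r_j,\epsilon_0\}\ge r_j/51$, the step at radius $r_j$ has degree $O(\lambda^2/r_j^2)$. These bounds form a geometric series with sum $O(\lambda^2/\epsilon^2)=O(m)$. The walk therefore ends within $\epsilon$ of $\theta$ with probability at least $2^{-O(m)}$. So $2^{O(m)}$ independent walks include a successful one with probability at least $0.99$.

The output has $K\cdot2^{O(m)}=2^{O(m)}$ points, and the total failure probability is at most $0.03$. The algorithm makes $d^{O(m)}\poly(1/\epsilon)$ calls to Algorithm~1, each of degree at most $\ell_*=O(m)$. This gives the stated running time. \qed

\subsection{Proof of Corollary \ref{cor:semi}}

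Apply Theorem~\ref{thm:main} with accuracy $\epsilon/4$. With probability at least $0.97$, we obtain $L=2^{O(m)}$ points, including some $\mu^*$ within $\epsilon/4$ of $\theta$. Let $\bar X$ be the mean of $t$ clean observations, and output the list point $\widehat\mu$ nearest to $\bar X$.

The inequality $\|\widehat\mu-\bar X\|\le\|\mu^*-\bar X\|$ implies $\|\widehat\mu-\mu^*\|^2\le2\ip{\widehat\mu-\mu^*}{\bar X-\mu^*}$. By a union bound over the list, with probability at least $0.99$ the component of $\bar X-\theta$ along each direction $\mu-\mu^*$ is at most $\sqrt{2\log(100L)/t}$. Hence
\[
\|\widehat\mu-\theta\|\le\frac{3\epsilon}4+2\sqrt{\frac{2\log(100L)}t}.
\]
This is at most $\epsilon$ for $t=\lceil128\log(100L)/\epsilon^2\rceil=O(\log^2(1/\alpha)/\epsilon^4)$. \qed

\end{document}
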